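\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}

\title{The long-time limit for a model of group-structured populations with pairwise conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a group-structured population with pairwise conflicts, defectors outbreed cooperators within groups, while groups meet in pairs and the winner replaces the loser. The large-population limit is a nonlinear transport equation. Alexiou and Cooney conjectured that, when the rate of conflicts exceeds an explicit threshold, its solutions converge to a steady state selected by the initial tail at full cooperation. We prove the conjecture, and find the exact domains of attraction, for the Fermi rule and a wide class of other rules when the strength of a group increases with cooperation. We disprove it for the Fermi rule in every Prisoner's Dilemma in which a mixed group has the highest payoff: if conflicts are decisive and frequent enough, then generic solutions oscillate for ever.
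\end{abstract}

\section{Introduction}

Groups of animals often meet as rivals. Ant colonies raid their neighbours, and chimpanzee communities fight over territory, as did human bands. The outcome depends on who is in the two groups. A ``cooperator'', who takes risks in a fight or shares food before it, improves the odds of its group but leaves fewer offspring than a ``defector'' in the same group. Selection then acts in opposite directions at the two levels. It is not clear in advance which level prevails, or whether the population settles down at all.

Contests between pairs of groups drive group selection in the studies of Boyd et al.\ \cite{BGBR03} and Bowles \cite{Bow09}. The mathematical theory has mostly dealt with a simpler mechanism, in which a group reproduces at a rate that depends on its own makeup. Kimura \cite{Kim83} described such a population by a diffusion equation. Simon \cite{Sim10} introduced a Markovian model with fission and extinction of groups, and Puhalskii and Simon \cite{PS17} established its large-population limit. Luo \cite{Luo14} and Luo and Mattingly \cite{LM17} studied nested Moran processes and determined the long-time behaviour of the limit equation. Cooney \cite{Coo19} and Cooney and Mori \cite{CM22} extended that analysis to evolutionary games.

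In the last three papers the limit equation is linear up to a normalisation, so it can be solved explicitly. The answer depends on the initial state through a single number. Suppose that the proportion of groups in which the fraction of cooperators exceeds $1-\varepsilon$ is initially asymptotic to a multiple of $\varepsilon^\theta$. If the rate of group-level events is below a threshold proportional to $\theta$, then cooperation dies out. Above the threshold, the population converges to a steady state determined by $\theta$.

With pairwise conflicts, the success of a group depends on the whole population, and the equation is no longer linear. Alexiou and Cooney \cite{AC24} proved that it is well posed and that cooperation dies out when conflicts are rare enough. They also found necessary conditions for steady states. On the strength of these conditions and of simulations, they conjectured that the picture just described remains valid, with the threshold given by \eqref{eq:threshold} below. To our knowledge, convergence to a steady density has been proved only when the probability of victory is a sum of two terms, one for each group, which is the linear case again. That leaves out the Fermi rule and Tullock contests.

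This paper decides the conjecture. It is true if more cooperative groups are stronger and a lead in strength has diminishing returns. In that case we also treat the critical rate and give a necessary and sufficient condition on the initial state. It is false in general, even for the Fermi rule and a two-player Prisoner's Dilemma. The conjectured threshold still separates extinction from survival, but the surviving population can oscillate with an amplitude that stays bounded below as conflicts become more frequent. Such oscillations do not occur in the linear case for the same initial states.

The proofs start from the device by which Puhalskii and Simon \cite{PS17}, drawing on \cite{LM17}, identify their limit. The unknown solution is frozen in the coefficients, a test function is carried along the resulting linear dynamics, and two solutions are compared through the representation so obtained. In \cite{PS17} the comparison is by Gronwall's inequality, which suits bounded time intervals. Here the representation is carried back to the infinite past. It then yields a recursion for the hazard rate of the distribution of groups, and the antisymmetry of conflicts makes this recursion monotone. For the negative result, the same representation gives a Volterra equation for the difference of two solutions.

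Several of the tools are classical. For the hazard rate order, see Shaked and Shanthikumar \cite{SS07}, and for monotone iteration, see Smith \cite{Smi95}. Regular variation appears as a necessary condition for convergence in the work of Niethammer and Pego \cite{NP99} on coarsening. The concentration of a population under strong selection is familiar from Diekmann et al.\ \cite{DJMP05}.

\section{The model of group-structured populations with pairwise conflicts}

There are $m$ groups of $n$ individuals each. The state of a group is its fraction $x$ of cooperators. It jumps to $x+1/n$ at rate $nx(1-x)\beta_C(x)$ and to $x-1/n$ at rate $nx(1-x)\beta_D(x)$, where $\beta_C,\beta_D\in C^1[0,1]$ are nonnegative. Let $\pi=\beta_D-\beta_C$ denote the advantage of defectors. We assume that one of the following holds.
\begin{trivlist}
\item \emph{Prisoner's Dilemma:} $\pi>0$ on $[0,1]$. In this case we let $x_0=0$.
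\item \emph{Hawk--Dove:} for some $x_0\in(0,1)$, $\pi<0$ on $[0,x_0)$ and $\pi>0$ on $(x_0,1]$.
\end{trivlist}
Every pair of groups comes into conflict at rate $\lambda/m$, and the loser is replaced with a copy of the winner. A group in state $x$ defeats a group in state $u$ with probability $\rho(x,u)$, where $\rho\in C^1([0,1]^2)$ and $\rho(x,u)+\rho(u,x)=1$. Let
\[
k(x,u)=\lambda(2\rho(x,u)-1)=-k(u,x),\qquad K\mu(x)=\int k(x,u)\,\mu(du).
\]
As $n,m\to\infty$, the empirical measure $\Lambda^{n,m}_t$ of the states of the groups converges to the probability measure $\mu_t$ on $[0,1]$ that is specified by $\mu_0$ and by
\begin{equation}\label{eq:main}
\frac{d}{dt}\int g\,d\mu_t=\int\bigl(-x(1-x)\pi(x)g'(x)+g(x)K\mu_t(x)\bigr)\,\mu_t(dx),\qquad g\in C^1[0,1],
\end{equation}
see Lemma \ref{le:app} in the appendix. This is the equation of \cite{AC24}. Convergence of measures is always weak convergence on $[0,1]$, and $d$ denotes the Kantorovich distance, which metrises it.

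Let us say that a probability measure $\mu$ has \emph{index} $\theta\in(0,\infty)$ if $\mu((1-\varepsilon,1])>0$ for all $\varepsilon>0$ and
\[
\lim_{\varepsilon\to0}\frac{\mu((1-c\varepsilon,1])}{\mu((1-\varepsilon,1])}=c^\theta\quad\text{for all }c>0.
\]
The measure need not have a density. When $\rho(1,x_0)>1/2$, let
\begin{equation}\label{eq:threshold}
\lambda^*(\theta)=\frac{\theta\pi(1)}{2\rho(1,x_0)-1}\,.
\end{equation}
The conjecture is that, if $\mu_0((1-\varepsilon,1])$ is asymptotic to a positive multiple of $\varepsilon^\theta$, then $\mu_t$ converges to $\delta_{x_0}$ for $\lambda<\lambda^*(\theta)$ and to a steady density of index $\theta$ for $\lambda>\lambda^*(\theta)$.

The first theorem uses two conditions.
\begin{trivlist}
\item (M1) $\rho(x,u)$ is strictly increasing in $x$.
\item (M2) If $u\le u'\le x\le x'$, then $\rho(x',u)-\rho(x,u)\le\rho(x',u')-\rho(x,u')$.
\end{trivlist}
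Condition (M2) says that, among weaker opponents, extra cooperation matters most against the closest ones.

\begin{theorem}\label{th:conv}
Suppose that (M1) and (M2) hold.
\begin{enumerate}
\item If $\lambda>\lambda^*(\theta)$, then \eqref{eq:main} has exactly one stationary solution $\nu_\theta$ of index $\theta$, and $\mu_t\to\nu_\theta$ whenever $\mu_0$ has index $\theta$. The measure $\nu_\theta$ is carried by $(x_0,1)$, where it has a positive continuous density that is asymptotic to a multiple of $(1-x)^{\theta-1}$ as $x\to1$. In addition,
\begin{equation}\label{eq:balance}
\int\rho(1,u)\,\nu_\theta(du)=\frac12+\frac{\theta\pi(1)}{2\lambda}\,.
\end{equation}
\item If $\lambda\le\lambda^*(\theta)$ and $\mu_0$ has index $\theta$, then $\mu_t\to\delta_{x_0}$.
\item Conversely, if $\mu_t\to\nu$ and $\nu((x_0,1))>0$, then $\mu_0$ has an index $\theta$ such that $\lambda>\lambda^*(\theta)$, and $\nu=\nu_\theta$.
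\end{enumerate}
\end{theorem}

\begin{remark}
Conditions (M1) and (M2) hold if $\rho(x,u)=\Phi(G(x)-G(u))$, where $G$ and $\Phi$ are strictly increasing and $\Phi$ is concave on $[0,\infty)$. The main example is the Fermi rule
\begin{equation}\label{eq:fermi}
\rho(x,u)=\tfrac12+\tfrac12\tanh\bigl(\sigma(G(x)-G(u))\bigr),\qquad\sigma>0.
\end{equation}
A Tullock contest $\rho(x,u)=w(x)/(w(x)+w(u))$ with $w$ positive and strictly increasing is the case $G=\log w$, $\sigma=1/2$. The necessity of \eqref{eq:balance} for a steady state was found in \cite{AC24}, and the extinction statements in this paper overlap with those proved there.
\end{remark}

We now drop the monotonicity of $G$. Let $\mathcal P_\theta$ be the set of probability measures of the form $e^{\varphi(x)}(1-x)^{\theta-1}dx$ with $\varphi\in C[0,1]$. It is a complete metric space for the uniform distance between the functions $\varphi$. Its elements satisfy the hypothesis of the conjecture.

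\begin{theorem}\label{th:osc}
Suppose that $\pi>0$ on $[0,1]$ and that $\rho$ is given by \eqref{eq:fermi}, where $G\in C^2[0,1]$ and $G(1)>G(0)$.
\begin{enumerate}
\item Let $\mu_0$ have index $\theta$. If $\lambda<\lambda^*(\theta)$, then $\mu_t\to\delta_0$. If $\lambda>\lambda^*(\theta)$, then $\liminf_{t\to\infty}\int x\,\mu_t(dx)>0$.
\item Suppose that, for some $x_c\in(0,1)$,
\begin{equation}\label{eq:hump}
G<G(1)\text{ on }[0,x_c),\quad G>G(1)\text{ on }(x_c,1),\quad G'(x_c)>0>G'(1).
\end{equation}
Then, for every large enough $\sigma$, there exists $\delta>0$ with the following property. Given $\theta>0$, if $\lambda$ is large enough, then
\[
\limsup_{s,t\to\infty}d(\mu_s,\mu_t)\ge\delta
\]
for all $\mu_0$ in a residual, hence dense, subset of $\mathcal P_\theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a two-player Prisoner's Dilemma with payoffs $\mathsf T>\mathsf R>\mathsf P>\mathsf S$, one takes $\pi(x)=(\mathsf T-\mathsf R)x+(\mathsf P-\mathsf S)(1-x)$ and lets $G$ be the average payoff,
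\[
G(x)=\mathsf Rx^2+(\mathsf S+\mathsf T)x(1-x)+\mathsf P(1-x)^2.
\]
If $2\mathsf P\le\mathsf S+\mathsf T\le2\mathsf R$, then Theorem \ref{th:conv} applies to the Fermi rule for all $\sigma$, $\lambda$ and $\theta$. If $\mathsf S+\mathsf T>2\mathsf R$, then \eqref{eq:hump} holds and the conjecture fails. For nonmonotone $G$ outside the regime of part 2 of Theorem \ref{th:osc}, for instance when $\mathsf S+\mathsf T<2\mathsf P$, we determine the threshold for survival but do not decide whether $\mu_t$ converges above it.
\end{remark}

\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

We describe the limit trajectories of $\mu_t$, bound them all by one steady state, and show that the bound is attained. Conditions (M1) and (M2) are not assumed until after Lemma \ref{le:pers}.

Let $\chi$ be a solution of $\chi'=\chi(1-\chi)\pi(\chi)$ with values in $(x_0,1)$. It extends to a homeomorphism of $[-\infty,\infty]$ onto $[x_0,1]$. From now on we use $y=\chi^{-1}(x)$ as the coordinate on $[x_0,1]$, so that, e.g., $k(\infty,-\infty)$ stands for the value of $k$ at $x=1$, $u=x_0$. In this coordinate, selection within groups is translation to the left at unit speed.

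Let $a=\theta\pi(1)$ and $\overline\mu(y)=\mu((y,\infty])$. The inequality $\lambda>\lambda^*(\theta)$ reads $a<k(\infty,-\infty)$. Since $1-\chi(y)$ is asymptotic to a multiple of $e^{-\pi(1)y}$ as $y\to\infty$, the measure $\mu_0$ has index $\theta$ if and only if
\begin{equation}\label{eq:rv}
\lim_{t\to\infty}\frac{\overline\mu_0(t+y)}{\overline\mu_0(t)}=e^{-ay},\qquad y\in\R.
\end{equation}
By monotonicity, the convergence is locally uniform.

By \eqref{eq:mild} in the appendix, on $(-\infty,\infty]$,
\begin{equation}\label{eq:rep}
\mu_t(dy)=\exp\Bigl(\int_0^tK\mu_s(\infty)\,ds-\Gamma_t(y)\Bigr)\,\mu_0(t+dy),
\end{equation}
where
\begin{equation}\label{eq:Gamma}
\Gamma_t(y)=\int_0^t\bigl(K\mu_{t-\tau}(\infty)-K\mu_{t-\tau}(y+\tau)\bigr)\,d\tau.
\end{equation}
If $L$ is a Lipschitz constant of $k$ in the original coordinate, then the integrand in \eqref{eq:Gamma} is at most $L(1-\chi(y+\tau))$ in absolute value. Hence $\abs{\Gamma_t(y)}\le\overline\Gamma(y)=L\int_y^\infty(1-\chi(u))\,du$, which decreases to $0$ as $y\to\infty$. For $\mu_0$ of index $\theta$, let
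\[
c_t=\overline\mu_0(t)\exp\Bigl(\int_0^tK\mu_s(\infty)\,ds\Bigr).
\]
By \eqref{eq:rep},
\begin{equation}\label{eq:sandwich}
e^{-\overline\Gamma(y)}\,c_t\,\frac{\overline\mu_0(t+y)}{\overline\mu_0(t)}\le\overline\mu_t(y)\le e^{\overline\Gamma(y)}\,c_t\,\frac{\overline\mu_0(t+y)}{\overline\mu_0(t)}\,.
\end{equation}

\begin{lemma}\label{le:pers}
Let $\mu_0$ have index $\theta$. Then $c_t$ is bounded. If $a<k(\infty,-\infty)$, and either $x_0=0$ or (M1) holds, then $\liminf_{t\to\infty}c_t>0$.
\end{lemma}
\begin{proof}
Taking $y=0$ in \eqref{eq:sandwich} gives $c_t\le e^{\overline\Gamma(0)}$. Under the additional hypotheses, there exist $\varepsilon>0$ and $y_0\in\R$ such that $k(\infty,\cdot)\ge a+3\varepsilon$ outside $(y_0,\infty]$. Since $\abs k\le\lambda$,
\[
K\mu_t(\infty)\ge a+3\varepsilon-2\lambda\overline\mu_t(y_0).
\]
By \eqref{eq:rv} and \eqref{eq:sandwich}, there is $c_*>0$ such that, for large $t$, the inequality $c_t\le c_*$ implies $K\mu_t(\infty)\ge a+2\varepsilon$. By \eqref{eq:rv} again, there is $C$ such that $C^{-1}\le c_{t+s}/c_t\le C$ for $s\in[0,1]$ and large $t$. Thus, for large $t$, $c_t\le c_*/C$ implies $c_{t+1}\ge e^\varepsilon c_t$. These two facts give the claim.
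\end{proof}

In the rest of the section (M1) and (M2) hold. Until the proof of part 3, $\mu_0$ has index $\theta$. Note that $k(x,u)>0$ when $x>u$, and that $k$ is strictly decreasing in its second argument.

\begin{lemma}\label{le:limit}
Every sequence of times that tends to infinity has a subsequence $t_j$ such that $\mu_{t_j+t}\to\nu_t$ and $c_{t_j+t}\to c(t)$ for all $t\in\R$. The $\nu_t$ are carried by $[x_0,1]$, the function $t\mapsto K\nu_t(\infty)$ is Lipschitz, and
\begin{equation}\label{eq:c}
c'(t)=(K\nu_t(\infty)-a)\,c(t).
\end{equation}
On $(-\infty,\infty]$, we have that $\nu_t(dy)=a\,c(t)g(t,y)\,dy$, where
\begin{equation}\label{eq:g}
g(t,y)=\exp\Bigl(-ay-\int_0^\infty\bigl(K\nu_{t-\tau}(\infty)-K\nu_{t-\tau}(y+\tau)\bigr)\,d\tau\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:main}, the integral of a $C^1$--function against $\mu_t$ is Lipschitz in $t$. The Arzel\`a--Ascoli theorem gives a subsequence along which $\mu_{t_j+t}$ converges locally uniformly in $t$, and we may assume that $c_{t_j}$ converges. Then \eqref{eq:rv} yields the convergence of $c_{t_j+t}$ and \eqref{eq:c}.

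On every interval $[y_0,\infty]$, the functions $\Gamma_{t_j+t}$ converge uniformly to the integral in \eqref{eq:g}, by dominated convergence. On the same interval, the measures $\mu_0(t_j+t+dy)/\overline\mu_0(t_j+t)$ converge weakly to $ae^{-ay}dy$, by \eqref{eq:rv}. Now \eqref{eq:rep} gives the formula for $\nu_t$.

It remains to exclude mass below $x_0$ in the Hawk--Dove case. Here we use the original coordinate and the flow $\psi$ of the appendix. Let $x<x_0$ and $J_s=\psi_{s-t}([0,x])$, so that $J_s\subset[0,x]$ for $s\le t$. By \eqref{eq:mild} and antisymmetry,
\[
\frac{d}{ds}\,\mu_s(J_s)=-\int_{J_s}\int_{[0,1]\setminus J_s}k(u,v)\,\mu_s(du)\,\mu_s(dv)
\le-\mu_s(J_s)\,\mu_s([x_0,1])\min_{v\le x,\;u\ge x_0}k(u,v).
\]
The same identity for the invariant set $[0,x_0)$ shows that $\mu_s([x_0,1])\ge\mu_0([x_0,1])>0$. Hence $\mu_t([0,x])\to0$.
\end{proof}

We call $(\nu_t,\,t\in\R)$ a limit trajectory and introduce its hazard rate
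\[
r(t,y)=\frac{g(t,y)}{\int_y^\infty g(t,u)\,du}\,,
\]
which is defined even when $c(t)=0$. For $y\in\R$, $u\in[y,\infty]$ and $z\in[-\infty,\infty]$, let
\[
D_y(u,z)=k(u,z\wedge y)-k(y,z\wedge y).
\]
By (M1) and (M2), $D_y$ is nondecreasing in both $u$ and $z$. Besides, $0\le D_y\le L(1-\chi(y))$. The next lemma is the key step.

\begin{lemma}\label{le:hazard}
Let $Y$ and $Z$ be independent, let $Y$ have a density proportional to $g(t,\cdot)$ on $(y,\infty)$, and let $Z$ have law $\nu_t$. Then
\begin{equation}\label{eq:identity}
B_t(y):=\bE K\nu_t(Y)-K\nu_t(y)=\bE D_y(Y,Z),
\end{equation}
and
\begin{equation}\label{eq:hazard}
r(t,y)=a\exp\Bigl(-\int_0^\infty B_{t-\tau}(y+\tau)\,d\tau\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
We have that $B_t(y)=\bE\bigl(k(Y,Z)-k(y,Z)\bigr)$. On the event $\{Z\le y\}$, the expression under the expectation equals $D_y(Y,Z)$. Given $Z>y$, the variables $Y$ and $Z$ are independent and identically distributed. By antisymmetry,
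\[
\bE(k(Y,Z)\mid Z>y)=0,\qquad\bE(-k(y,Z)\mid Z>y)=\bE k(Y,y).
\]
Since $D_y(Y,Z)=k(Y,y)$ when $Z>y$, this proves \eqref{eq:identity}.

By \eqref{eq:g}, for fixed $z\in\R$,
\[
\frac{d}{ds}\log g(s,z-s)=a-K\nu_s(\infty)+K\nu_s(z-s).
\]
On writing the denominator of $r(s,z-s)$ as $\int_z^\infty g(s,z'-s)\,dz'$ and differentiating under the integral sign, we obtain
\[
\frac{d}{ds}\log r(s,z-s)=-B_s(z-s).
\]
The integral in \eqref{eq:g} is bounded by $\overline\Gamma(y)$, so $r(s,y)\to a$ as $y\to\infty$, uniformly in $s$. Integration over $s\in(-\infty,t]$ with $z=y+t$ gives \eqref{eq:hazard}.
\end{proof}

Given a measurable and locally bounded function $r\ge0$ on $\R$, let $Y^r_y\in[y,\infty]$ and $Z^r\in[-\infty,\infty]$ be independent, with
\[
\bP(Y^r_y>u)=\exp\Bigl(-\int_y^ur\Bigr),\qquad\bP(Z^r>u)=\exp\Bigl(-\int_{-\infty}^ur\Bigr).
\]
Thus $Z^r=-\infty$ if $r$ is not integrable at $-\infty$. Let $B[r](y)=\bE D_y(Y^r_y,Z^r)$. This is a continuous function of $y$. Increasing $r$ makes both variables stochastically smaller, so it does not increase $B[r]$. Define
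\begin{equation}\label{eq:iter}
r_0=0,\qquad r_{j+1}(y)=a\exp\Bigl(-\int_y^\infty B[r_j](u)\,du\Bigr).
\end{equation}
By induction, the $r_j$ increase to a limit $r_*\le a$. Let $\nu_*$ be the law of $Z^{r_*}$. It depends on $\mu_0$ through $a$ only.

\begin{lemma}\label{le:barrier}
For every limit trajectory and all $t$ and $y$, $\overline\nu_t(y)\le\overline\nu_*(y)$. Either $\nu_*=\delta_{-\infty}$, or $\nu_*$ is a stationary solution of \eqref{eq:main} that is carried by $\R$ and satisfies $K\nu_*(\infty)=a$. In the latter case $\nu_*$ has a positive continuous density, which is asymptotic to a multiple of $e^{-ay}$ as $y\to\infty$.
\end{lemma}
\begin{proof}
For $u<y$, we have that $\overline\nu_t(y)=\overline\nu_t(u)\exp(-\int_u^yr(t,\cdot))$. Therefore $\nu_t$ is stochastically dominated by the law of $Z^{r(t,\cdot)}$, and \eqref{eq:identity} gives $B_t\le B[r(t,\cdot)]$. If $r(t,\cdot)\ge r_j$ for all $t$, then $B_t\le B[r_j]$ for all $t$, and $r(t,\cdot)\ge r_{j+1}$ by \eqref{eq:hazard}. Hence $r(t,\cdot)\ge r_*$, which proves the first claim.

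By monotone convergence, $Y^{r_j}_y\to Y^{r_*}_y$ and $Z^{r_j}\to Z^{r_*}$ in distribution in $[-\infty,\infty]$. So we may pass to the limit in \eqref{eq:iter}. It follows that $r_*$ is positive, nondecreasing and continuously differentiable, that $r_*(\infty)=a$, and that $r_*'=r_*B[r_*]$.

If $r_*$ is not integrable at $-\infty$, then $\nu_*=\delta_{-\infty}$. Otherwise $r_*(-\infty)=0$, and $\nu_*$ is carried by $\R$ and has density $f=r_*\overline\nu_*$. Let
\[
A(y)=\frac1{\overline\nu_*(y)}\int_y^\infty K\nu_*(u)f(u)\,du.
\]
The argument for \eqref{eq:identity} shows that $B[r_*]=A-K\nu_*$. Therefore
\[
A'=r_*(A-K\nu_*)=r_*'.
\]
By antisymmetry, $A(-\infty)=\int K\nu_*\,d\nu_*=0$. Hence $A=r_*$. Letting $y\to\infty$ gives $K\nu_*(\infty)=a$. Furthermore,
\[
(\log f)'=B[r_*]-r_*=-K\nu_*\,,
\]
so the constant trajectory $\nu_*$ satisfies \eqref{eq:mild} and is a solution. Finally, $a-K\nu_*$ is integrable at $+\infty$, which gives the asymptotics of $f$.
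\end{proof}

We prove part 2. In the second alternative of Lemma \ref{le:barrier}, $a=K\nu_*(\infty)<k(\infty,-\infty)$. So, if $\lambda\le\lambda^*(\theta)$, then $\nu_*=\delta_{-\infty}$, and every limit trajectory equals $\delta_{-\infty}$. This means that $\mu_t\to\delta_{x_0}$.

We prove part 1. Let $\lambda>\lambda^*(\theta)$ and take a limit trajectory. By Lemma \ref{le:pers}, $c(t)$ lies between two positive constants. Thus $\overline\nu_t>0$, and the second alternative of Lemma \ref{le:barrier} holds. Since $k(\infty,\cdot)$ is strictly decreasing, a probability measure $\nu$ on $[-\infty,\infty]$ that is stochastically dominated by $\nu_*$ satisfies
\begin{equation}\label{eq:strict}
K\nu(\infty)\ge a,\quad\text{with equality only if }\nu=\nu_*.
\end{equation}
By \eqref{eq:c}, $c$ is nondecreasing and $K\nu_t(\infty)-a$ is integrable over $\R$. Being Lipschitz, the latter function tends to zero as $t\to\pm\infty$. By \eqref{eq:strict} and compactness, $\nu_t\to\nu_*$ as $t\to\pm\infty$. By \eqref{eq:g} and dominated convergence,
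\[
c(t)=\frac{\overline\nu_t(0)}{a\int_0^\infty g(t,y)\,dy}
\]
has the same limit at $-\infty$ and at $+\infty$. So $c$ is constant, $K\nu_t(\infty)=a$, and $\nu_t=\nu_*$ for all $t$. We have proved that $\mu_t\to\nu_*$.

Let $\nu_\theta=\nu_*$. The properties of its density and \eqref{eq:balance} restate Lemma \ref{le:barrier} in the original coordinate. A stationary solution of index $\theta$ converges to $\nu_\theta$, so it equals $\nu_\theta$.

We prove part 3. The limit $\nu$ is stationary. Since $\nu(\R)>0$, the number $a=K\nu(\infty)$ is positive. An atom at $\infty$ would grow at rate $a$, so there is none. By \eqref{eq:rep} for the constant trajectory $\nu$, the measure $\exp(\int_0^yK\nu)\,\nu(dy)$ on $\R$ is translation invariant. Consequently, with $\Gamma(y)=\int_y^\infty(a-K\nu(u))\,du$,
\[
e^{\Gamma(y)}\nu(dy)=Cae^{-ay}\,dy\quad\text{for some }C>0.
\]
Since $\Gamma_t\to\Gamma$ uniformly on $[y,\infty]$, \eqref{eq:rep} gives
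\[
\exp\Bigl(\int_0^tK\mu_s(\infty)\,ds\Bigr)\,\overline\mu_0(t+y)=\int_{(y,\infty]}e^{\Gamma_t}\,d\mu_t\to Ce^{-ay}.
\]
Dividing by the same relation for $y=0$ yields \eqref{eq:rv}. So $\mu_0$ has index $a/\pi(1)$, and parts 1 and 2 identify $\nu$. Theorem \ref{th:conv} is proved.

\begin{remark}
The recursion \eqref{eq:iter} computes $\nu_\theta$. Since $B[r]$ is proportional to $\lambda$, it also shows that $\nu_\theta$ increases stochastically with $\lambda$ and decreases stochastically with $\theta$.
\end{remark}

\section{Proof of Theorem \ref{th:osc}}

We keep the coordinate $y$ and the notation of Section \ref{sec:conv}, and we assume without loss of generality that $G(\infty)=0$.

We begin with part 1. Survival for $\lambda>\lambda^*(\theta)$ follows from Lemma \ref{le:pers} and \eqref{eq:sandwich}. For extinction, let $\alpha=k(\infty,-\infty)/\lambda\in(0,1)$ and $\zeta=k(-\infty,u)/\lambda$. By the addition formula for $\tanh$,
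\[
\frac{k(\infty,u)}\lambda=\frac{\alpha+\zeta}{1+\alpha\zeta}\le\alpha+(1-\alpha^2)\zeta.
\]
Hence
\[
K\mu_s(\infty)\le k(\infty,-\infty)+(1-\alpha^2)K\mu_s(-\infty).
\]
Take $y_1\in\R$ with $\mu_0([-\infty,y_1])>0$. Since $\pi$ is positive at $x=0$, the integral $\int_0^\infty\chi(y_1-s)\,ds$ is finite. Therefore \eqref{eq:mild} with $g=1$ gives, for some $C$ and all $t\ge0$,
\[
1\ge\mu_0([-\infty,y_1])\exp\Bigl(\int_0^tK\mu_s(-\infty)\,ds-C\Bigr).
\]
It follows that $c_t\le C'\,\overline\mu_0(t)e^{k(\infty,-\infty)t}$. By \eqref{eq:rv}, $t^{-1}\log\overline\mu_0(t)\to-a$. So $c_t\to0$ when $a>k(\infty,-\infty)$, and $\mu_t\to\delta_0$ by \eqref{eq:sandwich}.

We turn to part 2. The plan is to show that a solution which moves little must concentrate near $x_c$, and that two such solutions cannot stay together. Choose $\chi$ so that $\chi(0)=x_c$, and let $p=\pi(1)$. As a function of $y$, $G$ is negative on $[-\infty,0)$ and $G'(0)>0$. The derivatives $G'$ and $G''$ are bounded, integrable and vanish at infinity. By \eqref{eq:hump}, there are positive constants $c$ and $C$ such that
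\begin{equation}\label{eq:Gbounds}
c\min(y,e^{-py})\le G(y)\le C\min(y,e^{-py}),\qquad y\ge0.
\end{equation}
Let
\[
\omega(y)=\sech^2(\sigma G(y)),\qquad\widehat\omega(z)=\int_0^\infty e^{-zy}\omega(y)\,dy.
\]

\begin{lemma}\label{le:zero}
If $\sigma$ is large enough, then $\widehat\omega$ has a zero with positive real part.
\end{lemma}
\begin{proof}
Fix a real $z>0$. By \eqref{eq:Gbounds}, $\omega$ is bounded below uniformly in $\sigma$ on $[0,1/\sigma]$ and on $[p^{-1}\log\sigma,\infty)$. Also,
\[
\omega(y)\le4\exp(-2c\sigma y)+4\exp(-2c\sigma e^{-py}).
\]
These bounds show that $\widehat\omega(z)$ lies between two positive multiples of $\sigma^{-1}+\sigma^{-z/p}$, with factors that do not depend on $\sigma\ge1$. Therefore
\begin{equation}\label{eq:kink}
\lim_{\sigma\to\infty}\frac{-\log\widehat\omega(z)}{\log\sigma}=\min(1,z/p).
\end{equation}
In the half-plane $\operatorname{Re}z>p/2$ we have that $\abs{\widehat\omega}\le2/p$. Suppose that $\widehat\omega$ has no zeros there along a sequence $\sigma\to\infty$. Then the functions $\log(2/(p\abs{\widehat\omega}))/\log\sigma$ are nonnegative and harmonic in the half-plane, and they are bounded at $z=p$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function. This is impossible, because the right-hand side of \eqref{eq:kink} is not differentiable at $z=p$.
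\end{proof}

Fix such a $\sigma$. From now on, $c$, $C$ and the constants implied by $O(\cdot)$ depend on $\pi$, $G$ and $\sigma$ only. Given $\delta>0$, let
\[
\mathcal A=\{\mu_0\in\mathcal P_\theta:\ d(\mu_s,\mu_t)\le\delta\text{ for all }s,t\ge0\}.
\]
By Lemma \ref{le:app}, $\mathcal A$ is closed. Let $f_t$ denote the density of $\mu_t$ in the coordinate $y$, and let $\norm q=\sup\abs q+\sup\abs{q'}$.

\begin{lemma}\label{le:cov}
For every small enough $\varepsilon>0$ there exists $\delta>0$ such that the following holds for every $\theta$ and all large enough $\lambda$. Given $\mu_0\in\mathcal A$, there is $T$ such that, if $\widetilde\mu_0\in\mathcal A$ is within $\varepsilon/4$ of $\mu_0$ in $\mathcal P_\theta$, if $t\ge T$ and $\xi\in[0,1]$, and if $Y$ has a density proportional to $f_t^{1-\xi}\widetilde f_t^{\,\xi}$, then, for all $v,w\in C^2(\R)$ with $\norm{v'}$ and $\norm{w'}$ finite,
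\[
\Bigl|\lambda\Cov(w(Y),v(Y))-\frac{w'(0)v'(0)}{\sigma G'(0)}\Bigr|\le C\varepsilon\norm{w'}\norm{v'}.
\]
\end{lemma}
\begin{proof}
Write $f_0(y)=e^{-ay+b(y)}$. The function $b$ has a finite limit $b(\infty)$, and $f_0$ decays exponentially at $\pm\infty$. By \eqref{eq:rep}, $f_t(y)$ is proportional to
\[
\exp\bigl(-\lambda U_t(y)-ay+b(y+t)\bigr),
\]
where
\[
U_t(y)=\int_0^t\bigl(H_{t-\tau}(0)-H_{t-\tau}(G(y+\tau))\bigr)\,d\tau,\qquad
H_t(s)=\int\tanh(\sigma(s-G(u)))\,\mu_t(du).
\]
On the range of $G$, we have that $c\le H_t'\le\sigma$ and $\abs{H_t''}\le C$. Since $\mu_0\in\mathcal A$, also $\abs{H_t'-H_0'}+\abs{H_t''-H_0''}\le C\delta$.

Let $U(y)=\int_y^\infty(H_0(0)-H_0(G(u)))\,du$. The derivative $U'$ equals $G$ times a factor in $[c,\sigma]$. Hence $U\le0$ on $[0,\infty)$ and, with $y^-=\max(-y,0)$,
\[
U(y)-U(0)\ge c\varepsilon^2(1+y^-)\quad\text{for }\abs y\ge\varepsilon.
\]
The remainder $E_t(y)=U_t(y)-U(y)+U(y+t)$ satisfies
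\[
\abs{E_t(y)}\le C\delta\int_y^{y+t}\abs G\le C\delta(1+y^-),\qquad\abs{E_t'}+\abs{E_t''}\le C\delta.
\]
Let $\delta$ be a small enough multiple of $\varepsilon^2$. Then, for large $t$, uniformly over $\mathcal A$,
\begin{gather}
\abs{U_t'(0)}\le C\varepsilon^2,\qquad\abs{U_t''(y)-H_0'(0)G'(0)}\le C\varepsilon\quad\text{for }\abs y\le\varepsilon,\label{eq:inner}\\
U_t(y)-U_t(0)\ge c\varepsilon^2(1+\min(y^-,t))\quad\text{for }\abs y\ge\varepsilon.\label{eq:outer}
\end{gather}
For $y\ge-t$, inequality \eqref{eq:outer} follows from the preceding estimates and from $U(y+t)\le0$ and $U(t)\to0$. For $y<-t$, it follows from $U_t(y)\ge c\int_y^{y+t}\abs G$ and $U_t(0)\le0$.

The same estimates hold for $\widetilde\mu_0$. They therefore hold for $U_t^\xi=(1-\xi)U_t+\xi\widetilde U_t$, with $H_0'(0)$ replaced by the corresponding convex combination. Let $b^\xi=(1-\xi)b+\xi\widetilde b$. Since $\abs{\widetilde b-b}\le\varepsilon/4$, we may choose $T$ so that $\abs{b^\xi(y+t)-b^\xi(\infty)}\le\varepsilon$ for $t\ge T$ and $y\ge-t/2$. The density of $Y$ is proportional to
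\[
F(y)=\exp\bigl(-\lambda(U^\xi_t(y)-U_t^\xi(0))-ay+b^\xi(y+t)-b^\xi(\infty)\bigr).
\]
By \eqref{eq:inner}, $U^\xi_t(y)-U^\xi_t(0)\le Cy^2$ on one of the intervals $[-\varepsilon,0]$ and $[0,\varepsilon]$. So $\int F\ge c\lambda^{-1/2}$ for large $\lambda$.

We now use \eqref{eq:outer}, with $\lambda$ so large that $c\lambda\varepsilon^2>2a+1$. The integral of $(1+y^4)F(y)$ over $\{\abs y>\varepsilon,\ y\ge-t/2\}$ is at most $e^{-c\lambda\varepsilon^2}$ times a constant that does not depend on $\lambda$, $t$ or the initial measures. The integral over $\{y<-t/2\}$ is at most
\[
C\,e^{-c\lambda\varepsilon^2t/2+at-b(\infty)}\int(1+y^4)f_0(y+t)\,dy,
\]
which tends to zero as $t\to\infty$. Thus, on taking $\lambda$ large, independently of $\mu_0$, and then increasing $T$,
\begin{equation}\label{eq:tails}
\lambda^2\,\bE\bigl((1+Y^4)\mathbf 1_{\{\abs Y>\varepsilon\}}\bigr)\le\varepsilon.
\end{equation}

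For $\xi=0$, \eqref{eq:tails} gives $d(\mu_t,\delta_{x_c})\le C\varepsilon$. Hence $d(\mu_0,\delta_{x_c})\le C\varepsilon$ and $H_0'(0)=\sigma+O(\varepsilon)$. The case $\xi=1$ gives the same for $\widetilde H_0'(0)$.

Let $\kappa=\sigma G'(0)$. By \eqref{eq:inner}, the function $\lambda U_t^\xi(y)+ay$ has second derivative $\lambda\kappa(1+O(\varepsilon))$ on $[-\varepsilon,\varepsilon]$. It attains its minimum over this interval at a point $y_t$ with $\abs{y_t}\le C(\varepsilon^2+a/\lambda)\le\varepsilon/2$. On $\{\abs Y\le\varepsilon\}$, the density of $X=\sqrt{\lambda\kappa}\,(Y-y_t)$ is therefore a constant times $\exp(-(1+O(\varepsilon))x^2/2+O(\varepsilon))$. Together with \eqref{eq:tails}, this gives, for large $\lambda$,
\[
\bE X=O(\varepsilon),\qquad\bE X^2=1+O(\varepsilon),\qquad\bE X^4=O(1).
\]
By Taylor's formula at $y_t$,
\[
\lambda\Cov(w(Y),v(Y))=\kappa^{-1}w'(y_t)v'(y_t)\operatorname{Var}X+O(\lambda^{-1/2})\norm{w'}\norm{v'}.
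\]
Since $\abs{y_t}\le\varepsilon$, the lemma follows.
\end{proof}

\begin{lemma}\label{le:nowhere}
If $\varepsilon$ is small enough, depending on $\pi$, $G$ and $\sigma$ only, and $\delta$ and $\lambda$ are as in Lemma \ref{le:cov}, then $\mathcal A$ has empty interior in $\mathcal P_\theta$.
\end{lemma}
\begin{proof}
Let $z_0$ be the zero from Lemma \ref{le:zero}. Choose $\gamma\in(0,\operatorname{Re}z_0)$ so that $\widehat\omega$ has no zeros on the line $\operatorname{Re}z=\gamma$. Since $\omega(0)=1$,
\begin{equation}\label{eq:symbol}
z\,\widehat\omega(z)=1+\int_0^\infty e^{-zy}\omega'(y)\,dy.
\end{equation}
By the Riemann--Lebesgue lemma, this function tends to $1$ at the ends of the line, so it is bounded away from zero on the line. Fix a smooth real function $v_0$ with compact support in $(0,\infty)$ such that $\int_0^\infty e^{-z_0y}v_0'(y)\,dy\ne0$. The choices of $z_0$, $\gamma$ and $v_0$ depend on $\pi$, $G$ and $\sigma$ only.

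Suppose that $\mu_0$ is an interior point of $\mathcal A$, and take $T$ from Lemma \ref{le:cov}. By Lemma \ref{le:app}, the map $\mu_0\mapsto\mu_T$ is a homeomorphism of $\mathcal P_\theta$. Hence, for small $\eta>0$, there is $\widetilde\mu_0\in\mathcal A$ within $\varepsilon/4$ of $\mu_0$ such that $\widetilde\mu_T$ is proportional to $e^{\eta v_0}\mu_T$. For $t\ge0$, let
\[
v(t,y)=\log\frac{\widetilde f_{T+t}(y)}{f_{T+t}(y)}\,,\qquad q=\partial_yv,\qquad h(t)=q(t,0),\qquad N(t)=\norm{q(t,\cdot)}.
\]
By \eqref{eq:rep}, started at time $T$, the function $v$ is twice continuously differentiable in $y$ and
\begin{equation}\label{eq:q}
q(t,y)=\eta v_0'(y+t)+\int_0^t(K\widetilde\mu_{T+s}-K\mu_{T+s})'(y+t-s)\,ds.
\end{equation}
In particular, $N(t)$ grows at most linearly.

Let $w_y(u)=\partial_y\tanh(\sigma(G(y)-G(u)))$, and let $\Cov_\xi$ refer to the probability measure proportional to $e^{\xi v(s,\cdot)}\mu_{T+s}$. Differentiating in $\xi$ the mean of $w_y$ under this measure gives
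\[
(K\widetilde\mu_{T+s}-K\mu_{T+s})'(y)=\lambda\int_0^1\Cov_\xi\bigl(w_y(Y),v(s,Y)\bigr)\,d\xi.
\]
We have that $w_y'(0)/(\sigma G'(0))=-\omega'(y)$, and that $\norm{w_y'}$ and $\norm{\partial_yw_y'}$ are bounded uniformly in $y$. Lemma \ref{le:cov}, applied to $w_y$ and to $\partial_yw_y$, shows that
\[
(K\widetilde\mu_{T+s}-K\mu_{T+s})'(y)=-\omega'(y)h(s)+e(s,y),\qquad\norm{e(s,\cdot)}\le C\varepsilon N(s).
\]
Substitution in \eqref{eq:q} yields
\begin{gather}
N(t)\le C\eta+C\int_0^t\bigl(\abs{h(s)}+\varepsilon N(s)\bigr)\,ds,\label{eq:N}\\
h(t)+\int_0^t\omega'(t-s)h(s)\,ds=\eta v_0'(t)+R(t),\qquad\abs{R(t)}\le C\varepsilon\int_0^tN(s)\,ds.\label{eq:volterra}
\end{gather}

Let $\abs u_\gamma^2=\int_0^\infty e^{-2\gamma t}\abs{u(t)}^2dt$. This norm is finite for $h$, $N$ and $R$. Integration from $0$ to $t$ increases it by a factor of at most $1/\gamma$, so $\abs R_\gamma\le C\varepsilon\abs N_\gamma$. By \eqref{eq:symbol}, the Laplace transform of \eqref{eq:volterra} is
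\begin{equation}\label{eq:laplace}
z\,\widehat\omega(z)\,\widehat h(z)=\eta\,\widehat{v_0'}(z)+\widehat R(z),\qquad\operatorname{Re}z>0.
\end{equation}
Plancherel's theorem on the line $\operatorname{Re}z=\gamma$ gives $\abs h_\gamma\le C\eta+C\varepsilon\abs N_\gamma$. By \eqref{eq:N}, $\abs N_\gamma\le C\eta+C\varepsilon\abs N_\gamma$. For small $\varepsilon$ it follows that $\abs N_\gamma\le C\eta$ and $\abs R_\gamma\le C\varepsilon\eta$.

At $z=z_0$ the left-hand side of \eqref{eq:laplace} vanishes. Since $\operatorname{Re}z_0>\gamma$, the Cauchy--Schwarz inequality gives
\[
\eta\,\abs{\widehat{v_0'}(z_0)}=\abs{\widehat R(z_0)}\le C\abs R_\gamma\le C\varepsilon\eta.
\]
This is a contradiction when $\varepsilon$ is small enough.
\end{proof}

If $\limsup_{s,t\to\infty}d(\mu_s,\mu_t)<\delta$, then $\mu_j\in\mathcal A$ for some integer $j$. By Lemmas \ref{le:nowhere} and \ref{le:app}, for each $j$ the set of $\mu_0\in\mathcal P_\theta$ with $\mu_j\in\mathcal A$ is closed and nowhere dense. The complement of the union of these sets is residual, and it is dense by Baire's theorem. Theorem \ref{th:osc} is proved.

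\appendix
\section{Appendix}

Here we use the original coordinate. Let $\psi_t$ denote the flow of $\dot x=-x(1-x)\pi(x)$ on $[0,1]$. The following lemma is proved by the method of \cite{LM17} and \cite{PS17}. For well-posedness, see also \cite{AC24}.

\begin{lemma}\label{le:app}
\begin{enumerate}
\item For every probability measure $\mu_0$, equation \eqref{eq:main} has a unique solution $(\mu_t,\,t\in\R)$ in probability measures. It is characterised by the identity
\begin{equation}\label{eq:mild}
\int g\,d\mu_t=\int g(\psi_t(x))\exp\Bigl(\int_0^tK\mu_s(\psi_s(x))\,ds\Bigr)\,\mu_0(dx)
\end{equation}
for bounded Borel functions $g$.
\item For every $t$, the map $\mu_0\mapsto\mu_t$ is a homeomorphism of $\mathcal P_\theta$.
\item If $\Lambda_0^{n,m}\to\mu_0$ in probability as $n,m\to\infty$, then $\Lambda^{n,m}_t\to\mu_t$ in probability, locally uniformly in $t\ge0$.
\end{enumerate}
\end{lemma}
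\begin{proof}
Given a solution, a time $t$ and $g\in C^1[0,1]$, let
\[
g_s(x)=g(\psi_{t-s}(x))\exp\Bigl(\int_s^tK\mu_\tau(\psi_{\tau-s}(x))\,d\tau\Bigr).
\]
This function is continuously differentiable in $(s,x)$ and satisfies
\[
\partial_sg_s-x(1-x)\pi\,\partial_xg_s+g_sK\mu_s=0.
\]
By \eqref{eq:main}, $\int g_s\,d\mu_s$ does not depend on $s$. This gives \eqref{eq:mild}, which extends to bounded Borel $g$. Conversely, differentiating \eqref{eq:mild} gives \eqref{eq:main}.

The exponent $V_t(x)$ in \eqref{eq:mild} solves
\[
\frac{d}{dt}\,V_t(x)=\int k(\psi_t(x),\psi_t(u))\,e^{V_t(u)}\mu_0(du),\qquad V_0=0.
\]
This is an ordinary differential equation in $C[0,1]$ with a locally Lipschitz right-hand side. By antisymmetry, it preserves $\int e^{V_t}d\mu_0=1$, so $\abs{V_t}\le\lambda\abs t$. Hence it has a unique solution for all real $t$, which proves part 1.

Let $\varpi(dx)=(1-x)^{\theta-1}dx$ and $\mu_0=e^\varphi\varpi$. Then $\varphi+V_t$ solves the same equation with $\varpi$ in place of $\mu_0$ and with initial value $\varphi$, so it depends continuously on $\varphi$. As $\psi_t$ is a $C^1$--diffeomorphism of $[0,1]$ that fixes the endpoints, the image of $\varpi$ under $\psi_t$ has a positive continuous density with respect to $\varpi$. Thus $\mu_0\mapsto\mu_t$ is a continuous map of $\mathcal P_\theta$ into itself. Its inverse is the map for time $-t$. This proves part 2.

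For $g\in C^2[0,1]$, adding up the jumps and subtracting their compensators gives the balance equation
\begin{multline*}
\int g\,d\Lambda^{n,m}_t=\int g\,d\Lambda^{n,m}_0+\int_0^t\!\int\bigl(-x(1-x)\pi g'+gK\Lambda^{n,m}_s\bigr)\,d\Lambda_s^{n,m}\,ds\\
+O(t/n)+M^{n,m}_t,
\end{multline*}
where $M^{n,m}$ is a martingale and the implied constants depend on $g$ and the rates. Jumps within groups change the left-hand side by $O(1/(nm))$ and occur at total rate $O(nm)$. Conflicts change it by $O(1/m)$ and occur at total rate $O(m)$. So $\langle M^{n,m}\rangle_t=O(t/m)$, and $M^{n,m}\to0$ locally uniformly in probability by Doob's inequality.

The space of probability measures on $[0,1]$ is compact and $C^2[0,1]$ is dense in $C[0,1]$. Therefore the $\Lambda^{n,m}$ are tight in the Skorohod space, and their limit points are continuous and satisfy \eqref{eq:main} for $g\in C^2[0,1]$, hence for $g\in C^1[0,1]$. Part 1 identifies the limit.
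\end{proof}

\end{document}
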